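\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{technicalLemma}[theorem]{Technical Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Homeo}{Homeo_+(\R)}
\newenvironment{pf}{\par\noindent pf: }{\qquad$\diamond$\par\medskip}

\begin{document}

\centerline{ELEMENTARY AMENABLE GROUPS WITH}
\centerline{UNCLASSIFIABLE ACTIONS ON THE LINE}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{Abstract}}
We study when the minimal actions of a finitely generated group on the real line can be classified up to conjugacy by Borel invariants. This is possible for solvable groups and for groups of piecewise-linear homeomorphisms. Brum, Gilabert Vio and Matte Bon asked whether it is possible for all finitely generated amenable groups, or at least for the elementary amenable ones.

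Both questions have a negative answer. Given a non-decreasing sequence $d$ of positive integers, let $G_d$ be generated by $t$ and $a$, subject to the condition that $\langle a,a^t,\ldots,a^{t^k}\rangle$ has derived length at most $d_k$ for every $k$. This group is elementary amenable. Its minimal actions can be classified if and only if $d$ is bounded.

When $d$ is unbounded, we also obtain a minimal action of $G_d$ which is not conjugate to an affine action and preserves no lamination.

\section{Introduction}

We construct finitely generated elementary amenable groups whose minimal actions on the line admit no Borel classification up to conjugacy. Our examples belong to one family of two-generator groups, and within this family a classification exists precisely for the solvable members.

The problem comes from work of Brum, Gilabert Vio and Matte Bon \cite{BGM}. They introduce the class $\C$ of countable groups whose minimal actions can be classified. They show that $\C$ contains every finitely generated virtually solvable group, and every finitely generated group of piecewise projective homeomorphisms of the line. In particular it contains the elementary amenable groups of Brin \cite{Brin}, Navas \cite{Navas}, and Bleak, Brin and Moore \cite{BBM}. They then ask:
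\begin{enumerate}
\item Is every finitely generated amenable group in $\C$?
\item Is every finitely generated elementary amenable group in $\C$?
\end{enumerate}
The closest earlier result is also theirs. It gives a finitely generated group outside $\C$ which is amenable exactly when Thompson's group $F$ is. Since $F$ has now been shown to be non-amenable \cite{OpenAI,KL}, that group answers neither question.

Our approach iterates wreath products, as Bleak's towers do, and has a parallel in his theorem \cite{Bleak} that the derived length of a group of piecewise-linear homeomorphisms of the interval is the greatest height of a tower of nested orbitals in the group. Each floor of a tower costs one unit of derived length, and a subgroup which does not reach a floor does not pay for it. A similar accounting holds here, outside the piecewise-linear setting. We add floors to an action one at a time, placing each beyond the reach of a prescribed subgroup. Each new floor also duplicates a large part of the action, and these duplicates obstruct classification.

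\subsection{A statement without presentations}

Throughout, an \emph{action} is a homomorphism to $\Homeo$, and groups act on the right. An action is \emph{minimal} if all its orbits are dense. We give $\Homeo$ the compact-open topology. The actions of a countable group $\Gamma$ then form a closed subset of the Polish space $\Homeo^\Gamma$. We write $\varphi^f$ for the action obtained from $\varphi$ by the conjugation $g\mapsto g^f=f^{-1}gf$. Two actions are \emph{conjugate} if they are related in this way by some $f\in\Homeo$.

A countable group is in $\C$ if there is a real-valued Borel function on its space of minimal actions whose fibers are the conjugacy classes.

\begin{theorem}\label{main}
There is a two-generator subgroup of $\Homeo$ which is not in $\C$, and which has a locally solvable normal subgroup with cyclic quotient. In particular, not every finitely generated elementary amenable group is in $\C$.
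\end{theorem}

\subsection{The main examples}

Let $\Phi$ be the free group on $t$ and $a$. For $k\geq0$ put
\[
N_k=\langle a,a^t,\ldots,a^{t^k}\rangle\leq\Phi .
\]
We write $H^{(n)}$ for the $n$-th derived group of $H$. Given a non-decreasing sequence $d=(d_k)_{k\geq0}$ of positive integers, define
\[
G_d=\langle\, t,a\mid N_k^{(d_k)}=1\textrm{ for all }k\geq0\,\rangle .
\]
Let $N$ be the normal closure of $a$ in $G_d$. Then $G_d/N\cong\Z$. Every finitely generated subgroup of $N$ is conjugate into the image of some $N_k$, so $N$ is locally solvable and $G_d$ is elementary amenable. If $d$ is bounded, then $G_d$ is solvable.

A good case to keep in mind is $d_k=k+1$. These relations hold in the Brin--Navas group, where $k+1$ consecutive conjugates of one generator form a tower of height $k+1$. That quotient of $G_d$ is a piecewise-linear group, so it is in $\C$. We will see that $G_d$ itself is not.

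\subsection{Precise statements of the algebraic results}

\begin{theorem}\label{dichotomy}
The group $G_d$ is in $\C$ if and only if $d$ is bounded.
\end{theorem}

No condition is placed on the rate at which $d$ grows. In the next statement, $E_0$ is the relation of eventual equality on $\{0,1\}^{\mathbf N}$.

\begin{corollary}\label{consequences}
Suppose $d$ is unbounded.
\begin{enumerate}
\item Conjugacy of minimal actions of $G_d$ is Borel bireducible with $E_0$.
\item The locally solvable group $N$ is not in $\C$.
\item The residually solvable group $G_d/\bigcap_nG_d^{(n)}$ is not in $\C$.
\end{enumerate}
\end{corollary}

It was shown in \cite{BGM} that $\C$ is not closed under direct limits, by an example which is not elementary amenable. The second point shows that closure already fails for direct limits of finitely generated solvable groups.

There is also a consequence for Witte Morris' theorem \cite{WM}. In the form given in \cite{BGM}, that theorem says that for a finitely generated amenable group, every uniformly recurrent point of the translation flow on the space of harmonic actions is fixed. A finitely generated group outside $\C$ has a recurrent point which is not periodic \cite[Corollary 14.4.2]{BMRT}. So the word ``uniformly'' cannot be removed, even for elementary amenable groups.

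\subsection{Geometry}

\subsubsection{Realizing $\Z\wr\Z$}

Order the ring $\Z[X,X^{-1}]$ by the sign of the leading coefficient. Let $t$ multiply by $X$, and let $a$ add $1$. Completing the order gives an action of $\Z\wr\Z$ on a line, which goes back to Plante \cite{Plante}.

Consider what this action does to degrees. On large positive elements, $t$ raises the degree by one and $a$ preserves it. So far to the right we see a copy of the action in which $t$ is a translation and $a$ is trivial. Far to the left we see its mirror image. Only near $0$ does $a$ do anything new, and there it joins the two halves.

The integers can be replaced here by an orbit of any action. This gives the actions of wreath products described in \cite[Example 8.1.8]{BMRT}. We will iterate this construction while keeping only two generators, by absorbing each new base group into $a$. The bookkeeping is that of the Magnus embedding \cite{Magnus}. Encoding infinitely many generators in one, by spacing them far apart, is an idea familiar from \cite{NN}.

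\subsubsection{Geometric notions and the geometric result}

We call an action $\varphi$
\begin{enumerate}
\item \emph{contracting} if every compact interval can be moved into every non-empty open set by some element of the group;
\item \emph{recurrent} if there are $f_n\in\Homeo$ such that $\varphi^{f_n}\to\varphi$, and such that every compact set $K$ satisfies $Kf_n\cap K=\emptyset$ for all large $n$;
\item \emph{crossing} if for all $u<v$ there is an element $g$ with $u<ug<v<vg$.
\end{enumerate}
These properties are invariant under conjugacy, and contracting actions are minimal. All the results above rest on the following theorem.

\begin{theorem}\label{geometric}
If $d$ is unbounded, then $G_d$ has an action $\psi$ which is contracting, recurrent and crossing, and which is a limit of actions with solvable image.
\end{theorem}

An invariant \emph{lamination} is a non-empty closed invariant family of bounded open intervals, any two of which are nested or disjoint. Brum, Matte Bon, Rivas and Triestino \cite{BMRT2} proved that a minimal action of a finitely generated solvable group either is conjugate to an affine action or preserves a lamination. This alternative does not extend to elementary amenable groups.

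\begin{corollary}\label{notLaminar}
The action $\psi$ is minimal, is not conjugate to an affine action, and preserves no lamination.
\end{corollary}

\section{Solvable actions and their doubles}\label{doubles}

In this section we build the operation which adds one floor to an action of $\Phi$. We then determine what it does to derived groups, and how much of the old action can be seen in the new one.

\subsection{Rays}

By a \emph{letter} we mean one of $t^{\pm1}$, $a^{\pm1}$. A \emph{left ray} for an action of $\Phi$ is a sequence $p_i=pt^{\sigma i}$, $i\geq0$, with $\sigma\in\{1,-1\}$, such that $p_i\to-\infty$ and $a$ fixes every $p_i$. Such a sequence is strictly decreasing. A \emph{right ray} $q_i=qt^{\tau i}$ is defined in the same way, with its own sign $\tau$ and with $q_i\to+\infty$.

\begin{remark}\label{push}
Suppose an action of $\Phi$ has no global fixed point. Then any point can be moved arbitrarily far to the right by a sequence of letters, each of which moves the current point to the right. The same is true to the left.
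\end{remark}

\begin{pf}
At each step use a letter which moves the current point farthest to the right. Suppose the resulting increasing sequence has a finite limit $y$. Some letter moves $y$ to the right, and by continuity this letter moves late terms of the sequence past $y$. This contradicts our choice of letters. The other direction is symmetric.
\end{pf}

For the rest of Section \ref{doubles}, $\varphi$ is an action of $\Phi$ with no global fixed point, with a left ray $(p_i)$ and a right ray $(q_i)$. We write $p=p_0$. By discarding initial terms of the right ray, we assume $q_0>p$.

\subsection{The double of an action}

Fix $m\geq1$ and put $x=p_m$. Let $L$ be the free abelian group with basis $e_y$, where $y$ runs over the orbit $x\Phi\subset\R$. For non-zero $v\in L$, let $\deg v$ be the largest $y$ such that $e_y$ occurs in $v$, and call that term the \emph{leading term}. Put $\deg0=-\infty$. We order $L$ by declaring $v>0$ when its leading coefficient is positive. For $y\in\R$, the set
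\[
L_y=\{v\in L\mid\deg v\leq y\}
\]
is a convex subgroup.

The group $\Phi$ acts on $L$ by order preserving automorphisms, by the rule $e_y\cdot g=e_{yg}$. Define a second order preserving action by
\[
v*t=v\cdot t,\qquad v*a=v\cdot a+e_x .
\]
Since $a$ fixes $x$, we have $v*a^{-1}=v\cdot a^{-1}-e_x$. If we put $D(g)=0*g$, then
\begin{equation}\label{cocycle}
v*g=v\cdot g+D(g),\qquad D(gh)=D(g)\cdot h+D(h).
\end{equation}

\begin{lemma}\label{leading}
Let $s$ be a letter.
\begin{enumerate}
\item If $\deg v>x$, then $v*s$ has the same sign as $v$, and has degree $(\deg v)s$.
\item If $y\geq x$, or if $s=t^{\pm1}$, then $L_y*s=L_{ys}$.
\end{enumerate}
\end{lemma}

\begin{pf}
Both points are clear for $s=t^{\pm1}$. Let $s=a^{\pm1}$, so that $xs=x$. In the first point, $v\cdot s$ has degree greater than $x$, so adding $\pm e_x$ does not change its leading term. In the second point, $L_y\cdot s=L_{ys}$, and this subgroup contains $e_x$.
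\end{pf}

Let $\Omega=0*\Phi$ be the orbit of $0$ under the second action.

\begin{lemma}\label{omega}
The set $\Omega$ contains $\pm e_{p_i}$ for all $i\geq0$, and it contains elements of each sign with arbitrarily large degree. It is a countable dense linear order without endpoints.
\end{lemma}

\begin{pf}
We have $0*a^{\pm1}=\pm e_x$, and applying powers of $t$ gives $\pm e_{p_i}$. Now start from $\pm e_p$, whose degree exceeds $x$. By Remark \ref{push} and Lemma \ref{leading}, we can make the degree as large as we like without changing the sign. So $\Omega$ has no endpoints.

If $v>0$, then $0<e_{p_i}<v$ as soon as $p_i<\deg v$. The same holds on the negative side. Thus $0$ has no immediate neighbor in $\Omega$, and by transitivity no element has one.
\end{pf}

The Dedekind completion of $\Omega$ is therefore a line, which we identify with $\R$. The action $*$ extends to it. We call the resulting action $\varphi_m$ the \emph{$m$-th double} of $\varphi$.

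\begin{lemma}\label{contracting}
The action $\varphi_m$ is contracting, and it has a left ray and a right ray.
\end{lemma}

\begin{pf}
A compact interval $K$ lies between two elements of $\Omega\cap L_y$ for some $y>p$. By Remark \ref{push}, move $y$ to the left one letter at a time, stopping as soon as it is at most $p$. Call the resulting word $g$. Each letter of $g$ was applied to a point greater than $x$, so $L_y*g=L_{yg}\subset L_p$. Hence for $n\geq1$,
\[
L_y*gt^{\sigma n}\subset L_{p_n}\subset(-e_{p_{n-1}},\,e_{p_{n-1}}).
\]
These intervals form a neighborhood basis at $0$. So $K$ can be moved into any neighborhood of $0$. The orbit of $0$ is dense, so $\varphi_m$ is contracting.

Each set $\Omega\cap L_{q_i}$ contains $0$, and is bounded by Lemma \ref{omega}. By Lemma \ref{leading}, $a$ preserves this set and $t^\tau$ carries it to $\Omega\cap L_{q_{i+1}}$. The union of these sets is $\Omega$. Their infima therefore form a left ray, and their suprema form a right ray.
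\end{pf}

\subsection{Derived groups and doubles}

The next lemma is the reason for placing $x$ far out on a ray. The whole group pays at most one unit of derived length for the new floor, and the subgroups $N_k$ with $k\leq m$ keep their bounds.

\begin{lemma}\label{derived}
\begin{enumerate}
\item If $\Phi^{(n)}\leq\ker\varphi$, then $\Phi^{(n+1)}\leq\ker\varphi_m$.
\item If $k\leq m$, $n\geq1$ and $N_k^{(n)}\leq\ker\varphi$, then $N_k^{(n)}\leq\ker\varphi_m$.
\end{enumerate}
\end{lemma}

\begin{pf}
By (\ref{cocycle}), an element $g\in\ker\varphi$ acts on $L$ as translation by $D(g)$. Translations commute, which gives the first point.

Suppose $k\leq m$. For $|l|\leq k$, the point $xt^l$ lies on the left ray, and so is fixed by $a$. It follows that $a^{t^j}$ fixes $xt^i$ whenever $0\leq i,j\leq k$. Thus the linear action of $N_k$ is trivial on the subgroup
\[
Q=\langle e_x,e_{xt},\ldots,e_{xt^k}\rangle .
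\]
Also $D(a^{t^i})=e_{xt^i}\in Q$ for $0\leq i\leq k$. By (\ref{cocycle}), $D$ restricts to a homomorphism $N_k\to Q$. Since $Q$ is abelian, $D$ vanishes on $N_k^{(n)}$. The elements of $N_k^{(n)}$ therefore act as translation by $0$.
\end{pf}

\subsection{Base groups}

This subsection is needed only to make our final action crossing. A \emph{base group} for an action is a non-trivial abelian normal subgroup of its image, each of whose elements has only bounded orbits.

Put $M=D(\ker\varphi)$. This is the group of translations of $L$ induced by $\ker\varphi$. It is invariant under the linear action, since $D(g^h)=D(g)\cdot h$ for $g\in\ker\varphi$. If $M\neq0$, then $M$ is a base group for $\varphi_m$. Indeed, an element of $M$ preserves the bounded sets $\Omega\cap L_y$ for all large $y$, and these sets exhaust $\Omega$.

\begin{technicalLemma}\label{base}
If $\varphi$ is minimal and has a base group, then $M\neq0$.
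\end{technicalLemma}

\begin{pf}
Suppose $M=0$. Then $D$ factors through the image $H$ of $\varphi$. For $y\in x\Phi$ and $g\in H$, let $c(y,g)$ be the coefficient of $e_{yg}$ in $D(g)$. We have:
\begin{enumerate}
\item $c(y,gh)=c(y,g)+c(yg,h)$, by (\ref{cocycle});
\item for each $g$, $c(y,g)=0$ for all but finitely many $y$;
\item $c(x,a)=1$, and $c(y,a)=0$ for $y\neq x$.
\end{enumerate}

Let $T\leq H$ be a base group. Its fixed set is closed, invariant and proper, so it is empty. Choose $u\in T$ which moves $x$. Then choose $u'\in T$ which moves the supremum of the bounded set $x\langle u\rangle$. Put $P=\langle u,u^a,u'\rangle\leq T$.

As $P$ is abelian and preserves order, it acts on $xP$ through a free and transitive action of some $\Z^r$ with $r\geq1$. If $r$ were $1$, then $x\langle u\rangle$ and $xP$ would have the same supremum, and $u'$ would fix it. So $r\geq2$, and the Schreier graph of $xP$ for our three generators has one end.

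Suppose $w\in P$ fixes $x$. For any $w'\in P$, expanding $c(x,ww')=c(x,w'w)$ gives $c(x,w)=c(xw',w)$. Since $xP$ is infinite, the second property gives $c(x,w)=0$. We may therefore define a function $\xi$ on $xP$ by $\xi(xw)=c(x,w)$ for $w\in P$. It satisfies $\xi(yw)-\xi(y)=c(y,w)$, so it changes across only finitely many edges of the Schreier graph. As the graph has one end, $\xi$ is constant outside a finite set.

Now apply $c(x,\cdot)$ to the identity $u^na=a(u^a)^n$. For $n\geq1$, the first and third properties give
\[
\xi(xu^n)=1+\xi(xu^na).
\]
Both $xu^n$ and $xu^na$ leave every finite set as $n$ grows, which is a contradiction.
\end{pf}

\subsection{Finding an action inside its double}

We first recall that a minimal action is approximately determined by finitely many inequalities. The argument is standard; compare the treatment of dynamical realizations in \cite{DNR}. Given a finite set $E\subset\Phi$, an action $\chi$ and a point $z$, say that $(\chi,z)$ \emph{copies $\varphi$ on $E$} if
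\[
pg<ph\textrm{ under }\varphi\quad\Longrightarrow\quad zg<zh\textrm{ under }\chi\qquad(g,h\in E).
\]

\begin{technicalLemma}\label{approx}
Suppose $\varphi$ is minimal, $\U$ is a neighborhood of $\varphi$, and $g_1,\ldots,g_r\in\Phi$ are such that the points $pg_i$ are distinct. There is a finite set $E\subset\Phi$, containing the $g_i$, with the following property. If $(\chi,z)$ copies $\varphi$ on $E$, then there is $f\in\Homeo$ with $\chi^f\in\U$ and $(zg_i)f=pg_i$ for all $i$.
\end{technicalLemma}

\begin{pf}
Choose a compact interval $K$ and $\epsilon\in(0,1)$ so that $\U$ contains every action whose two generators are within $\epsilon$ of those of $\varphi$ on $K$. By minimality, we can lengthen and reorder the list of the $g_i$ so that the points $y_i=pg_i$ are increasing and satisfy the following:
\begin{enumerate}
\item $[y_1,y_r]$ contains the $1$-neighborhood of $K\cup Kt\cup Ka$;
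\item each interval $[y_i,y_{i+1}]$ has length less than $\epsilon/3$, and so do its images under $t$ and $a$ if it meets $K$.
\end{enumerate}
Let $E$ consist of all $g_i$, $g_it$ and $g_ia$. If $(\chi,z)$ copies $\varphi$ on $E$, then the points $zg_i$ are increasing. Choose $f\in\Homeo$ with $(zg_i)f=y_i$ for all $i$.

Let $s\in\{t,a\}$ and $y\in K\cap[y_i,y_{i+1}]$. Working under $\varphi$, take the largest $j$ with $y_j<y_is$ and the smallest $l$ with $y_{i+1}s<y_l$. Then $y_l-y_j<\epsilon$. Under $\chi$ we have $zg_j<zg_is$ and $zg_{i+1}s<zg_l$. So the images of $y$ by $s$ under $\varphi$ and under $\chi^f$ both lie in $(y_j,y_l)$. Hence $\chi^f\in\U$.
\end{pf}

\begin{lemma}\label{degrees}
Let $E\subset\Phi$ be finite. For all large $m$ and all $g\in E$, the element $e_p*g$ is positive, the element $(-e_p)*g$ is negative, and both have degree $pg$.
\end{lemma}

\begin{pf}
Write the elements of $E$ as words. For large $m$, the image of $p$ under every prefix of every one of these words is greater than $x=p_m$. Now apply Lemma \ref{leading} one letter at a time.
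\end{pf}

Conjugating an action by a decreasing homeomorphism again gives an action, and we use the same notation for it.

\begin{corollary}\label{mirror}
Suppose $\varphi$ is minimal, $\U$ is a neighborhood of $\varphi$, and $K$ is a compact interval. For all large $m$ there are an increasing homeomorphism $f_+$ and a decreasing homeomorphism $f_-$ of $\R$ such that
\[
\varphi_m^{f_+}\in\U,\qquad\varphi_m^{f_-}\in\U,\qquad Kf_+^{-1}\cap Kf_-^{-1}=\emptyset .
\]
\end{corollary}

\begin{pf}
Choose $g_1,g_2$ with $K\subset(pg_1,pg_2)$, and take $E$ from Technical Lemma \ref{approx}. For large $m$, Lemma \ref{degrees} shows that $(\varphi_m,e_p)$ copies $\varphi$ on $E$. It also shows that $(\varphi_m,-e_p)$ does so once the order of the line is reversed. This gives $f_+$ and $f_-$. The set $Kf_+^{-1}$ lies between the positive elements $e_p*g_1$ and $e_p*g_2$. In the same way, $Kf_-^{-1}$ lies between two negative elements.
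\end{pf}

\section{Non-solvable limits and their classification}

We now prove the results of the introduction. The plan is as follows.
\begin{enumerate}
\item Find a set of solvable actions of $G_d$ which is closed under taking $m$-th doubles for large $m$.
\item Show that a typical action in the closure of this set is contracting, recurrent and crossing.
\item Show that a group with a contracting recurrent action is not in $\C$.
\end{enumerate}

\subsection{The set $\Sc$}

Fix an unbounded non-decreasing sequence $d$. Let $\Sc$ be the set of actions of $\Phi$ which
\begin{enumerate}
\item are contracting,
\item have a left ray and a right ray,
\item have a base group, and
\item have solvable image and factor through $G_d$.
\end{enumerate}
This set is invariant under conjugacy.

\begin{lemma}\label{closed}
The set $\Sc$ is not empty. If $\varphi\in\Sc$, then $\varphi_m\in\Sc$ for all large $m$.
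\end{lemma}

\begin{pf}
Let $\varphi\in\Sc$. Its doubles have the first three properties by Lemma \ref{contracting} and Technical Lemma \ref{base}. Choose $n$ with $\Phi^{(n)}\leq\ker\varphi$, and take $m$ so large that $d_m\geq n+1$. By the first point of Lemma \ref{derived}, $\varphi_m$ kills $\Phi^{(n+1)}$. So it has solvable image, and it kills $N_k^{(d_k)}$ for all $k\geq m$. By the second point, it also kills $N_k^{(d_k)}$ for all $k\leq m$. Thus $\varphi_m\in\Sc$.

To find one element of $\Sc$, let $\varphi$ be the action in which $t$ adds $1$ and $a$ is trivial. It has no global fixed point, has rays on both sides, and has the fourth property. Here $M$ contains $D(a)=e_x$, so Technical Lemma \ref{base} is not needed. The rest of the previous paragraph shows that $\varphi_m\in\Sc$ for large $m$.
\end{pf}

\subsection{Finding a recurrent action}

The first lemma applies Corollary \ref{mirror} twice, so that the two reflections cancel.

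\begin{lemma}\label{twoCopies}
Let $\U$ be an open set of actions which meets $\Sc$, and let $K$ be a compact interval. There are $\chi\in\U\cap\Sc$ and $f\in\Homeo$ with $\chi^f\in\U$ and $Kf\cap K=\emptyset$.
\end{lemma}

\begin{pf}
By Corollary \ref{mirror} and Lemma \ref{closed}, there are $\varphi'\in\Sc$, an increasing $f_+$ and a decreasing $f_-$ such that $\varphi'$ lies in the open set
\[
\U'=\{\theta\mid\theta^{f_+}\in\U\textrm{ and }\theta^{f_-}\in\U\}.
\]
Let $K'$ be a compact interval containing $Kf_+^{-1}$ and $Kf_-^{-1}$. Apply the same two results to $\varphi'$, $\U'$ and $K'$. We obtain $\varphi''\in\Sc$, an increasing $h_+$ and a decreasing $h_-$, such that both actions $(\varphi'')^{h_\pm}$ lie in $\U'$, and such that $K'h_+^{-1}$ and $K'h_-^{-1}$ are disjoint.

The maps $f_1=h_+f_+$ and $f_2=h_-f_-$ are both increasing. Each conjugates $\varphi''$ into $\U$, and $Kf_1^{-1}\cap Kf_2^{-1}=\emptyset$. Take $\chi=(\varphi'')^{f_1}$ and $f=f_1^{-1}f_2$.
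\end{pf}

For intervals $I$ and $J$, we write $I<J$ if every point of $I$ is less than every point of $J$.

\begin{lemma}\label{cross}
Let $\U$ be an open set of actions which meets $\Sc$, and let $I<J$ be compact intervals. There are $\chi\in\U\cap\Sc$ and $g\in\Phi$ such that $I<Ig<J<Jg$ under $\chi$.
\end{lemma}

\begin{pf}
Take $\varphi\in\U\cap\Sc$, and choose points $y_i=pg_i$ with
\[
y_1<I<y_2<y_3<J<y_4 .
\]
Since $\varphi$ is contracting, there is $h\in\Phi$ such that $h^{-1}$ moves $[y_1,y_4]$ into $(y_2,y_3)$. Thus $y_2h<y_1$ and $y_3h>y_4$. Take $E$ from Technical Lemma \ref{approx}, and add the elements $g_ih$ to it. Choose $m$ so large that Lemma \ref{degrees} applies to $E$ and $\varphi_m\in\Sc$. Put $z_i=e_p*g_i$, which is positive of degree $y_i$.

By Technical Lemma \ref{base}, $M\neq0$. Since $M$ is invariant under the linear action and $\varphi$ is minimal, there is a positive $\mu\in M$ with $y_2<\deg\mu<y_3$. Let $w\in\Phi$ act as translation by $\mu$, and put $g=hw$.

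The elements $z_1*h$ and $z_2*h$ have degree less than $y_1$. So $z_1*g$ and $z_2*g$ have the same leading term as $\mu$. The element $z_3*h$ is positive of degree greater than $y_4$, and so is $z_3*g$. Therefore
\[
z_2<z_1*g<z_2*g<z_3,\qquad z_4<z_3*g .
\]
Technical Lemma \ref{approx} gives $f\in\Homeo$ with $\varphi_m^f\in\U$ and $z_if=y_i$. The action $\chi=\varphi_m^f$ is as required.
\end{pf}

\noindent\emph{Proof of Theorem \ref{geometric}:}
Let $\overline\Sc$ be the closure of $\Sc$ in the space of actions of $\Phi$, and fix a compatible metric $\rho$ on that space. The set $\overline\Sc$ is a non-empty Polish space. Each of its elements factors through $G_d$, since killing a given word is a closed condition. Consider the following countably many conditions on an action $\chi$, where all intervals have rational endpoints.
\begin{enumerate}
\item For a compact interval $K$ and a non-empty open interval $U$: some element moves $K$ into $U$.
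\item For $n\geq1$: some $f\in\Homeo$ moves $[-n,n]$ off itself and satisfies $\rho(\chi^f,\chi)<1/n$.
\item For compact intervals $I<J$: some element $g$ satisfies $I<Ig<J<Jg$.
\end{enumerate}
Each condition is open, and each holds on a dense subset of $\overline\Sc$. For the first kind, this follows from the definition of $\Sc$. For the second kind, apply Lemma \ref{twoCopies} to open sets of diameter less than $1/n$. For the third kind, apply Lemma \ref{cross}.

By Baire's theorem, some $\psi\in\overline\Sc$ satisfies all the conditions. The three kinds of condition make $\psi$ contracting, recurrent and crossing, respectively. \qquad$\diamond$
\medskip

\noindent\emph{Proof of Corollary \ref{notLaminar}:}
The action $\psi$ is minimal because it is contracting. It preserves no lamination because it is crossing. Choose $g$ which moves $K=[-1,1]$ into its interior. For large $n$, the element $g$ still does so under $\psi^{f_n}$, where the $f_n$ witness recurrence. So under $\psi$ it moves $Kf_n^{-1}$ into its interior, and this interval is disjoint from $K$. Thus $g$ acts non-trivially and has at least two fixed points, which is impossible in an affine action. \qquad$\diamond$

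\subsection{Recurrence and classification}

The next lemma is a special case of a criterion in \cite{BGM}, and we include a proof. It uses two classical facts about a continuous action of a Polish group on a Polish space.
\begin{enumerate}
\item If some orbit is dense, then every invariant Borel set is meager or comeager \cite[Theorem 8.46]{Kechris}.
\item If the orbit of a point is not meager, then the natural map from the coset space of its stabilizer onto the orbit is a homeomorphism \cite{Effros}.
\end{enumerate}

\begin{lemma}\label{notSmooth}
A countable group with a contracting recurrent action is not in $\C$.
\end{lemma}

\begin{pf}
First, a contracting action has trivial centralizer in $\Homeo$. Suppose $f$ commutes with the action, and choose any point $y$. Every open interval contains both $yg$ and $(yf)g=(yg)f$ for some element $g$. Shrinking the interval to an arbitrary point shows that $f$ fixes that point.

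Let $\psi$ be a contracting recurrent action. Let $\mathscr Y$ be the set of contracting recurrent actions in the closure of the conjugacy class of $\psi$. As in the proof of Theorem \ref{geometric}, both properties are defined by countably many open conditions. So $\mathscr Y$ is a Polish space of minimal actions. The group $\Homeo$ acts continuously on $\mathscr Y$, and the orbit of $\psi$ is dense.

Suppose a real-valued Borel function classifies the minimal actions. Apply the first fact to the preimages of rational half-lines. It follows that the function is constant on a comeager subset of $\mathscr Y$. So the conjugacy class of some $\chi\in\mathscr Y$ is comeager. By the second fact, $f\mapsto\chi^f$ is a homeomorphism from $\Homeo$ onto this class. Hence $\chi^{f_n}\to\chi$ implies that $f_n$ converges to the identity. This contradicts the recurrence of $\chi$.
\end{pf}

\subsection{The algebraic results}

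The remaining arguments use the following known results.
\begin{enumerate}
\item[(a)] Every finitely generated solvable group is in $\C$ \cite{BGM}.
\item[(b)] If a finitely generated group $\Gamma$ has a normal subgroup $N$ such that $N$ and $\Gamma/N$ are in $\C$, then $\Gamma$ is in $\C$ \cite{BGM}.
\item[(c)] If a finitely generated group is not in $\C$, then conjugacy of its minimal actions is Borel bireducible with $E_0$ (\cite[Corollary 14.4.2]{BMRT}, as stated in \cite{BGM}).
\end{enumerate}
None of these is needed for Theorem \ref{main}.
\medskip

\noindent\emph{Proof of Theorems \ref{main} and \ref{dichotomy}:}
If $d$ is bounded, then $G_d$ is solvable, so it is in $\C$ by (a). If $d$ is unbounded, then $G_d\notin\C$ by Theorem \ref{geometric} and Lemma \ref{notSmooth}. In this case $\psi$ is also a contracting recurrent action of its own image, so the image is not in $\C$. The image is a two-generator subgroup of $\Homeo$. The image of $N$ in it is a locally solvable normal subgroup with cyclic quotient. \qquad$\diamond$
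\medskip

\noindent\emph{Proof of Corollary \ref{consequences}:}
The first point follows from (c). The second follows from (b), since $G_d/N\cong\Z$ is in $\C$ by (a). For the third, every action with solvable image kills $\bigcap_nG_d^{(n)}$. Hence so does $\psi$, which is a limit of such actions. Now apply Lemma \ref{notSmooth} to the quotient. \qquad$\diamond$

\end{document}
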